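\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\numberwithin{equation}{section}

\subjclass[2020]{Primary 05C65; Secondary 05C35, 05B15, 11B25}
\keywords{Brown--Erd\H{o}s--S\'os problem, removal lemma, Behrend's construction}

\begin{document}

\title{Beyond Behrend's Bound in the Brown--Erd\H{o}s--S\'os Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the lower bound $n^2e^{-c\sqrt{\log n}}$ of Ruzsa and Szemer\'edi does not have the right shape in the first two open cases of the Brown--Erd\H{o}s--S\'os conjecture. We construct triple systems on $n$ points with $n^2e^{-o(\sqrt{\log n})}$ triples and no four triples on seven points, and systems with $n^2e^{-(\log n)^{3/7+o(1)}}$ triples and no five triples on eight points. For a strengthening of the $(7,4)$ conjecture considered by Gy\'arf\'as and S\'ark\"ozy, we give examples whose size is within a power of $\log n$ of $n^2$.
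\end{abstract}

\maketitle

\section{Introduction}

For fifty years, density theorems in arithmetic have been studied alongside statements asserting that every dense hypergraph contains some small configuration. The main tool for proving such statements is the removal lemma (see \cite{CF}). It has finitary proofs and also measure-theoretic ones, and Goldbring and Towsner \cite{GT} have given a logical framework for the latter. Our subject is the best known problem of this type that neither approach has resolved.

Write $f(n,v,e)$ for the largest number of edges in a $3$-uniform hypergraph on $n$ vertices in which no $v$ vertices contain $e$ edges. This function was introduced by Brown, Erd\H{o}s and S\'os \cite{BES}, and the basic result about it is the following:

\begin{thm}[Ruzsa--Szemer\'edi, \cite{RS}]\label{thm:RS}
There is a constant $C$ such that
\[n^2\exp\bigl(-C\sqrt{\log n}\bigr)\leq f(n,6,3)=o(n^2).\]
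\end{thm}

The Brown--Erd\H{o}s--S\'os conjecture states that $f(n,e+3,e)=o(n^2)$ for every $e\geq3$. It is open for each $e\geq4$, although it holds for hypergraphs contained in the multiplication table of a group \cite{Sol,NST}; see \cite{CGLS} for an approximate version.

The lower bound in Theorem \ref{thm:RS} is obtained by encoding Behrend's progression-free sets \cite{Beh} as triple systems. The same examples work for $e=4$ and $e=5$ (see \cite{GS} for these and further cases). The underlying arithmetic constructions have been refined several times \cite{Elkin,Green,EHPS}, with gains in the constant $C$ or in lower order factors. As far as we know, the order of magnitude $\sqrt{\log n}$ has not been improved for $e=3$, $4$ or $5$.

We improve it for $e=4$ and $e=5$.

\begin{thm}\label{thm:74}
There is a constant $C$ such that, for all large $n$,
\[f(n,7,4)\geq n^2\exp\left(-C\sqrt{\frac{\log n}{\log\log n}}\,\log\log\log n\right).\]
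\end{thm}

\begin{thm}\label{thm:85}
There is a constant $C$ such that, for all large $n$,
\[f(n,8,5)\geq n^2\exp\left(-C(\log n)^{3/7}(\log\log n)^2\right).\]
\end{thm}

Gy\'arf\'as and S\'ark\"ozy \cite{GyS} proposed an approach to the case $e=4$ through graphs. They call a proper edge coloring a \emph{B-coloring} if every $4$-cycle receives four different colors, and they ask whether a graph on $n$ vertices that has a B-coloring with linearly many colors must have $o(n^2)$ edges. A positive answer would give $f(n,7,4)=o(n^2)$. For this question our improvement is much larger.

\begin{thm}\label{thm:B}
There is a constant $C$ such that, for all large $n$, some bipartite graph with $n$ vertices and at least $n^2/(\log n)^C$ edges has a B-coloring with at most $n$ colors.
\end{thm}

A positive answer to their question can therefore save at most a power of $\log n$. By contrast, progression-free subsets of $\{1,\ldots,n\}$ have density at most $\exp(-(\log n)^{c})$ for some $c>0$ \cite{KM}, so no choice of such a set in the Ruzsa--Szemer\'edi encoding could give Theorem \ref{thm:B}. Our results do not decide the Brown--Erd\H{o}s--S\'os conjecture or the question of Gy\'arf\'as and S\'ark\"ozy, and they do not improve Theorem \ref{thm:RS} itself.

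To explain the method, consider the equation $x+y+z=0$ in $(\Z/Q\Z)^D$. Behrend's argument first prescribes the carry in each coordinate, so that the equation holds over the integers, and then restricts to spheres. These steps cost factors of $e^{O(D)}$ and $(QD)^{O(1)}$, and balancing them against $n=Q^D$ produces the exponent $\sqrt{\log n}$. We reduce the price of the carries to $e^{o(D)}$. To do so, we attach further coordinates to the vertices and impose on them a relation which varies with $(x,y,z)$. The relation is chosen so that one inexpensive restriction on the new coordinates controls many of the old coordinates at once.

Two of the ingredients have well-known precedents. Detecting a difference in any one of many coordinates by a single inner product, taken modulo a number slightly larger than its range, goes back to the construction of large induced matchings by Fischer, Lehman, Newman, Raskhodnikova, Rubinfeld and Samorodnitsky \cite{FLNRRS}. Euclidean geometry in high dimension is used directly, without passing through progression-free sets, by Alon, Moitra and Sudakov \cite{AMS} and by Gowers and Janzer \cite{GJ}, who also take their vertices to be random points.

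Section \ref{sec:systems} sets up the language of systems and their extensions. In Section \ref{sec:rotations} we build a system from rotations through almost a right angle and prove Theorem \ref{thm:B}. In Section \ref{sec:74} we use many small copies of that system to prove Theorem \ref{thm:74}. Section \ref{sec:85}, which depends only on Section \ref{sec:systems}, contains the proof of Theorem \ref{thm:85}.

Throughout, implied constants are absolute and $\Z_Q:=\Z/Q\Z$. We write $|u|$ and $|u|_\infty$ for the Euclidean and supremum norms of a real vector, and $\fl{u}$ for its coordinatewise integer part. For $\theta\in\R/\Z$, $\{\theta\}$ is its representative in $[0,1)$ and $\|\theta\|$ is its distance to $0$. For $d\in(\R/\Z)^D$ we set $\|d\|:=\max_t\|d_t\|$. Finally, $[q]:=\{0,\ldots,q-1\}$, elements of $\Z_P^q$ are viewed as functions on $[q]$, and $\delta_i$ is the indicator function of $i\in[q]$.

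\section{Systems and Extensions}\label{sec:systems}

\begin{df}
A \emph{system of order $n$} is a set $S\subseteq X\times Y\times Z$, where $X,Y,Z$ have at most $n$ elements each, such that distinct triples of $S$ agree in at most one coordinate. Its \emph{loss} is $\log(n^2/|S|)$.
\end{df}

Taking $X,Y,Z$ to be disjoint, we may view $S$ as a $3$-uniform hypergraph on at most $3n$ vertices.

\begin{conv}
Suppose that $\psi$ is a function on $S$ with at most $K$ values. To \emph{fix} $\psi$ is to replace $S$ by a largest subset on which $\psi$ is constant. This increases the loss by at most $\log K$.
\end{conv}

\begin{df}
Let $S$ be a system. In each of the following, the triples belong to $S$ and are not required to be distinct.
\begin{enumerate}
\item A \emph{triangle} consists of triples $(x,y,z)$, $(x',y',z)$, $(x,y',z')$.
\item A \emph{kite of type $3$} consists of triples
\[e_1=(x,y,z),\quad e_2=(x',y',z),\quad e_3=(x,y',z_3),\quad e_4=(x',y,z_4).\]
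\item A \emph{walk of type $1$} consists of triples
\[e_i=(x,y_i,z_{i-1})\quad(i=1,2,3),\qquad f_i=(x',y_i,z_i)\quad(i=1,2).\]
\end{enumerate}
Kites and walks of the other two types are defined by permuting the three coordinates cyclically. A configuration is \emph{trivial} if all of its triples are equal.
\end{df}

Since two coordinates determine a triple, each displayed configuration is trivial as soon as $x=x'$. The notion of a triangle is unchanged by permuting the coordinates.

\begin{lemma}\label{lem:config}
Let $S$ be a system of order $n$.
\begin{enumerate}
\item If every kite in $S$ is trivial, then $f(3n,7,4)\geq|S|$.
\item If every walk in $S$ is trivial, then $f(3n,8,5)\geq|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $e$ distinct triples take $n_i$ values in the $i$th coordinate. Then $n_in_j\geq e$ for $i\neq j$.

If $e=4$ and $n_1+n_2+n_3\leq7$, then after a cyclic permutation we have $n_1=n_2=2$ and $n_3\leq3$. All four pairs of first and second coordinates occur, and two of the triples share their third coordinate. This is a nontrivial kite.

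If $e=5$ and $n_1+n_2+n_3\leq8$, then after a cyclic permutation we have $(n_1,n_2,n_3)=(2,3,3)$. Three of the triples begin with some $x$, and the other two with some $x'\neq x$. Take the former as the nodes of a directed graph. For each triple $(x',y,z)$, draw an arc from the node containing $y$ to the node containing $z$. There are no loops, so the two arcs have a node in common. They have different heads and different tails, so one follows the other. This gives a nontrivial walk, possibly with $e_1=e_3$.
\end{proof}

\begin{df}
Let $S$ be a system. Suppose that for each $e\in S$ we have a system $F_e\subseteq X'\times Y'\times Z'$, where $X',Y',Z'$ do not depend on $e$. The \emph{extension} of $S$ with \emph{fibers} $F_e$ consists of all triples $((x,\alpha),(y,\beta),(z,\gamma))$ with $e=(x,y,z)\in S$ and $(\alpha,\beta,\gamma)\in F_e$.
\end{df}

An extension is again a system. If the fibers have a common order and a common loss, then orders multiply and losses add. Products of systems are the special case in which $F_e$ does not depend on $e$. A kite or walk in an extension projects to a kite or walk in $S$. If the projection is trivial, then the configuration lies in a single fiber.

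We next record Behrend's argument in the form that we need.

\begin{lemma}\label{lem:behrend}
Let $A$ be a product of $d$ cyclic groups of order at most $Q$. There is a system $B\subseteq\{(\alpha,\beta,\gamma)\in A^3:\alpha+\beta+\gamma=0\}$, of order $|A|$ and loss $O(d+\log Q)$, in which every kite and every walk is trivial.
\end{lemma}

\begin{proof}
Represent the elements of $A$ by vectors of least non-negative residues. Fix the integer vector $\alpha+\beta+\gamma$, which has at most $3^d$ values, and fix $|\alpha|^2$, $|\beta|^2$ and $|\alpha+\beta|^2$. A triangle now has the form
\[(\alpha,\beta,\gamma),\quad(\alpha+u,\beta-u,\gamma),\quad(\alpha,\beta-u,\gamma+u)\]
with $u\in\Z^d$. The first two norms give $2\ip{\alpha}{u}=-|u|^2$ and $2\ip{\beta}{u}=|u|^2$. The third then gives $|u|^2=2\ip{\alpha+\beta}{u}=0$. So every triangle is trivial. Applying this to $e_1,e_2,e_3$ in a kite, or to $f_1,e_2,f_2$ in a walk, completes the proof.
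\end{proof}

Our fibers will live on groups with many small cyclic factors. We are free to choose the orders of these factors, and we choose them so that Lemma \ref{lem:behrend} is efficient.

\begin{lemma}\label{lem:group}
Let $m,q,P\geq2$ be integers and set $\ell:=\log(mqP)$. There are primes $P_1,\ldots,P_m>P$, not necessarily distinct, such that $A:=\prod_{s\leq m}\Z_{P_s}^q$ has the following properties:
\begin{enumerate}
\item $\log|A|=O(mq\ell)$;
\item the product $\Pi$ of the distinct primes among the $P_s$ satisfies $\log\Pi=O(\ell\sqrt{mq})$;
\item $A$ carries a system $B$ as in Lemma \ref{lem:behrend} with loss $O(q+\ell\sqrt{mq})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K:=\lceil\sqrt{mq}\,\rceil$. By Chebyshev's estimate, each of the first $K$ primes above $P$ has logarithm $O(\ell)$. Use each of them at most $\lceil m/K\rceil$ times. This gives (1) and (2). By the Chinese remainder theorem, $A$ is a product of at most $q\lceil m/K\rceil\leq q+\sqrt{mq}$ cyclic groups whose orders divide $\Pi$, which gives (3).
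\end{proof}

\section{Rotations}\label{sec:rotations}

Let $b$ be a large even integer. If $J$ is an orthogonal $b\times b$ matrix with $J^{\mathsf T}=-J$, then
\begin{equation}\label{eq:M}
M:=b^{-1}I+\sqrt{1-b^{-2}}\,J
\end{equation}
is orthogonal and satisfies
\begin{equation}\label{eq:mono}
\ip{h}{Mh}=|h|^2/b\qquad\text{for all }h\in\R^b.
\end{equation}
Identity \eqref{eq:mono} lets us measure distances by means of inner products, without knowing $M$. At the same time $Mu$ is nearly orthogonal to $u$, as a typical vector is, so that as $J$ varies the pairs $(u,Mu)$ come close to a substantial proportion of all pairs.

Set $T:=b^6$ and $\rho:=b^7$. Let $V$ be the set of $v\in\Z^b$ with $|v|\leq\rho+2T$, and set $q(b):=|V|$. Write $\omega_b$ for the volume of the unit ball. By comparison with unit cubes, a ball of radius $r\geq b^2$ contains $\Theta(\omega_br^b)$ integer points. Hence $q(b)=\Theta(\omega_b\rho^b)$, and for large $b$ we have
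\begin{equation}\label{eq:q}
b^{6b}\leq q(b)\leq b^{8b},\qquad q(b+2)\leq b^{O(1)}q(b).
\end{equation}

\begin{prop}\label{prop:rot}
For each large even $b$ there is a system $G\subseteq U\times V\times W$, of order $q(b)$ and loss $O(\log b)$, with the following properties.
\begin{enumerate}
\item $U$ is contained in the ball of radius $\rho$ about the origin of $\R^b$. The elements of $W$ are pairs $(M,t)$, where $M$ is as in \eqref{eq:M} and $t\in\Z^b$ satisfies $|t|\leq T$. If $(u,v,(M,t))\in G$, then $v=\fl{Mu}+t$.
\item Suppose that $(u,v,w)$, $(u',v',w)$, $(u,v_3,w_3)$, $(u',v_4,w_4)$ belong to $G$, and that $|v_3-v'|_\infty\leq2$ and $|v_4-v|_\infty\leq2$. Then $w$, $w_3$ and $w_4$ have the same matrix.
\end{enumerate}
\end{prop}

\begin{proof}
Write $q:=q(b)$ and $T':=T(1+1/b)$. The shell $\Omega:=\{u\in\R^b:\rho(1-1/b)\leq|u|\leq\rho\}$ has volume $\Theta(q)$, and the set $\mathcal T:=\{t\in\Z^b:|t|\leq T\}$ has $\Theta(qb^{-b})$ elements. Let $c>0$ be a small absolute constant. Let $U$ consist of $\fl{cq}$ uniformly random points of $\Omega$. Let $\mathcal M$ consist of $\fl{cb^{b-2}}$ random matrices of the form \eqref{eq:M}, where $J$ is obtained by conjugating a fixed skew-symmetric orthogonal matrix by a Haar-random orthogonal matrix. All of these choices are independent, and almost surely there are no repetitions. Set $W:=\mathcal M\times\mathcal T$, so that $|W|=\Theta(q/b^2)$.

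For $u\in U$ and $(M,t)\in W$, put $v:=\fl{Mu}+t$, which belongs to $V$. Call the triple $(u,v,(M,t))$ \emph{good} if
\begin{itemize}
\item[(a)] $\fl{Mu'}\neq\fl{Mu}$ for every $u'\in U\setminus\{u\}$, and
\item[(b)] $|v-M'u|>T'$ for every $M'\in\mathcal M\setminus\{M\}$.
\end{itemize}

\begin{claim}
Each triple is good with probability $1-O(c)$.
\end{claim}

\begin{proof}
Condition on $u$ and $M$. The points $u'$ with $\fl{Mu'}=\fl{Mu}$ form a set of volume $1$, so (a) fails with probability at most $|U|/\operatorname{vol}(\Omega)=O(c)$.

The distribution of $M'u$ is invariant under the orthogonal maps fixing $u$. It is therefore uniform on a sphere of dimension $k:=b-2$ and radius $r:=\sqrt{1-b^{-2}}\,|u|\geq\rho(1-2/b)$. The part of this sphere within distance $T'$ of $v$ is empty or is a cap of diameter at most $2T'$. The angular radius $\varphi$ of such a cap satisfies $\varphi\leq\pi/3$ and $\sin\varphi\leq T'/r$. Since $\int_0^\pi\sin^{k-1}\theta\,d\theta\geq2/k$, the measure of the cap is at most
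\[\frac k2\int_0^\varphi\sin^{k-1}\theta\,d\theta\leq\frac{\sin^k\varphi}{2\cos\varphi}\leq(T'/r)^{b-2}=O(b^{-(b-2)}).\]
Summing over $M'$, we see that (b) also fails with probability $O(c)$.
\end{proof}

We may thus choose $c$, $U$ and $\mathcal M$ so that at least half of the $\Theta(q^2/b^2)$ triples are good. The good triples form a system. Indeed, $u$ and $w$ determine $v$. Next, $v$ and $w$ determine $\fl{Mu}$, and hence $u$ by (a). Finally, every triple satisfies $|v-Mu|\leq T+\sqrt b\leq T'$, so by (b), $u$ and $v$ determine $M$ and hence $t$. Obtain $G$ from this system by fixing $\fl{\ip{u}{v}}$, which has $O(\rho^2)$ values. Then $G$ has loss $O(\log b)$ and satisfies (1).

For (2), write $w=(M,t)$ and $h:=u-u'$. The four numbers $\ip{u}{v}$, $\ip{u'}{v'}$, $\ip{u}{v_3}$, $\ip{u'}{v_4}$ lie in one interval of length $1$, so
\[\ip{h}{v-v'}=\ip{u}{v}+\ip{u'}{v'}-\ip{u}{v'}-\ip{u'}{v}\leq2+4\rho\sqrt b.\]
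On the other hand, $v-v'=\fl{Mu}-\fl{Mu'}$ is within $\sqrt b$ of $Mh$, and $|h|\leq2\rho$. By \eqref{eq:mono},
\[\ip{h}{v-v'}\geq|h|^2/b-2\rho\sqrt b.\]
Hence $|h|^2\leq7\rho b^{3/2}$, and so $|h|\leq3b^{17/4}$. It follows that
\[|v_3-Mu|\leq|v_3-v'|+|v'-Mu'|+|h|\leq T+3\sqrt b+3b^{17/4}\leq T+b^5=T'.\]
Since $(u,v_3,w_3)$ satisfies (b), the matrix of $w_3$ is $M$. The same argument applies to $w_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $b$ be the largest even integer with $2q(b)\leq n$. By \eqref{eq:q}, we have $b\leq\log n$ and $q(b)\geq n/(\log n)^{O(1)}$. Take the system $G$ of Proposition \ref{prop:rot} and fix $|t|^2$. The loss is still $O(\log b)$, so at least $n^2/(\log n)^{O(1)}$ triples remain.

Consider a kite $(u,v,w)$, $(u',v',w)$, $(u,v',w_3)$, $(u',v,w_4)$, with $w=(M,t)$. By the proposition,
\[w_3=(M,t+(v'-v)),\qquad w_4=(M,t-(v'-v)).\]
The three vectors $t$ and $t\pm(v'-v)$ have the same length, so $v=v'$ and the kite is trivial.

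Now, for each remaining triple $(u,v,w)$, join $u$ to $v$ by an edge of color $w$. This is a proper edge coloring of a bipartite graph, and a $4$-cycle with a repeated color would be a nontrivial kite of type $3$. Adding isolated vertices completes the proof.
\end{proof}

\begin{rmk}
The three coordinates of $G$ play different roles, and the argument says nothing about kites of types $1$ and $2$. These are removed in the next section by a second extension, whose order is exponential in $q(b)$. This forces us to use small values of $b$, and it accounts for the difference between Theorems \ref{thm:74} and \ref{thm:B}.
\end{rmk}

\section{The \texorpdfstring{$(7,4)$}{(7,4)} Problem}\label{sec:74}

In this section $b$ is a large even integer, $q:=q(b)$, and $G$ is the system of Proposition \ref{prop:rot}. We also take integers $p,Q\geq2$, to be specified at the end, and set $D:=bp$. Let
\[S_0:=\{(x,y,z)\in(\Z_Q^D)^3:x+y+z=0\}.\]
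We identify $\Z_Q$ with $[Q]$. The \emph{carry} of a triple in $S_0$ is the vector $\kappa:=(x+y+z)/Q\in\{0,1,2\}^D$, which we divide into $p$ blocks $\kappa^1,\ldots,\kappa^p$ of length $b$.

\subsection{Absorbing the Carries}

For $e\in S_0$ with carry $\kappa$, and $1\leq a\leq p$, set
\[G^a_e:=\{(u,v+\kappa^a,w):(u,v,w)\in G\}.\]
Since $|v+\kappa^a|\leq\rho+T+3\sqrt b$, this is again a system in $U\times V\times W$. We extend $S_0$, taking as the fiber over $e$ the product of $3p$ systems: $G^1_e,\ldots,G^p_e$, together with their images under the two nontrivial cyclic permutations of the coordinates. We refer to these $3p$ factors as \emph{slots}.

Given a triple of the extension lying over $(x,y,z)$, let $(u^a,\tilde v^a,(M^a,t^a))$ be its entry in the slot $G^a_e$. Let $\tilde v$, $t$ and $\fl{Mu}$ denote the vectors in $\Z^D$ with blocks $\tilde v^a$, $t^a$ and $\fl{M^au^a}$. Then $\tilde v=\fl{Mu}+t+\kappa$. Therefore the integer vector $\tau:=Qt+z$ satisfies
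\begin{equation}\label{eq:tau}
\tau=(Q\tilde v-y)-(Q\fl{Mu}+x).
\end{equation}
Fix $|\tau|^2$, and also the two functions obtained from it by cyclic permutation. Call the resulting system $S_1$. It has order $Q^Dq^{3p}$ and loss $O(p\log b+\log(QD))$.

\begin{lemma}\label{lem:S1}
Every kite in $S_1$ projects to a trivial kite in $S_0$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to consider a kite $e_1,\ldots,e_4$ of type $3$. For each $a$, take the entries of the four triples in the $a$th slot and subtract from each its own carry. We obtain four triples of $G$. Any two carries differ by at most $2$ in each coordinate, so Proposition \ref{prop:rot}(2) applies. Thus $M^a$ is the same for all of $e_1,\ldots,e_4$.

On these four triples, the right-hand side of \eqref{eq:tau} is therefore a function of the second vertex minus a function of the first vertex. By definition, $\tau$ depends only on the third vertex. Consequently
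\[\tau(e_3)+\tau(e_4)=\tau(e_1)+\tau(e_2)=2\tau(e_1).\]
All of these vectors have the same length, so $\tau(e_1)=\cdots=\tau(e_4)$. Reducing modulo $Q$, we find that the projections of the four triples have the same third coordinate. Each of $e_3,e_4$ shares a first or second coordinate with each of $e_1,e_2$, so the projections are equal.
\end{proof}

\subsection{Separating the Slots}

It remains to deal with kites that lie over a single triple of $S_0$. For this we use nothing about the slots except that they are systems of order $q$. Identify each of $U,V,W$ with a subset of $[q]$. Write $(i_s,j_s,k_s)\in[q]^3$ for the entry of a triple $e\in S_1$ in slot $s$, where $1\leq s\leq3p$.

Once the projection of $e$ to $S_0$ and the value $k_s$ are given, the possible pairs $(i_s,j_s)$ form a partial matching of $[q]$. Extend each such matching, once and for all, to a permutation of $[q]$. In this way each $e\in S_1$ is assigned permutations $g_s$ with $g_s(i_s)=j_s$, where $g_s$ depends only on $s$, on $k_s$ and on the projection of $e$.

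Apply Lemma \ref{lem:group} with $m=3p$ and $P=6p$, obtaining primes $P_s$, the group $A=\prod_s\Z_{P_s}^q$ and a system $B$. For $e\in S_1$, let $F_e$ be the set of $(\alpha,\beta,\gamma)\in A^3$ such that
\[\bigl((\alpha_s\circ g_s)_s,\ (\beta_s)_s,\ (\gamma_s-\delta_{i_s})_s\bigr)\in B.\]
This is a relabeling of $B$. So it has the same loss as $B$ and has only trivial kites. Its triples satisfy
\begin{equation}\label{eq:twist}
\alpha_s\circ g_s+\beta_s+\gamma_s=\delta_{i_s}\qquad(1\leq s\leq3p).
\end{equation}
We extend $S_1$, taking as the fiber over $e$ the product of $F_e$ with the two systems defined in the same way after permuting the roles of the coordinates cyclically. For each prime $\pi$ occurring among the $P_s$, fix the function
\[\psi_\pi:=\sum_{s:P_s=\pi}\bigl(\beta_s(i_s)+\alpha_s(j_s)\bigr)\in\Z_\pi,\]
together with its two cyclic analogues. Call the resulting system $S_2$.

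\begin{lemma}\label{lem:S2}
Every kite in $S_2$ is trivial.
\end{lemma}

\begin{proof}
Again let $e_1,\ldots,e_4$ be a kite of type $3$. We use unprimed letters for the data of $e_1$ and primed letters for those of $e_2$. By Lemma \ref{lem:S1}, these two triples have the same projection to $S_0$. They also share their third vertex. Hence $g_s=g'_s$ and $\gamma_s=\gamma'_s$, and \eqref{eq:twist} gives
\[h_s:=(\alpha_s-\alpha'_s)\circ g_s+(\beta_s-\beta'_s)=\delta_{i_s}-\delta_{i'_s}.\]
Recall that $i_s,\alpha_s$ belong to the first vertex of a triple and $j_s,\beta_s$ to the second. The contribution of slot $s$ to
\[\psi_\pi(e_1)+\psi_\pi(e_2)-\psi_\pi(e_3)-\psi_\pi(e_4)\]
is therefore
\[(\beta_s-\beta'_s)(i_s)-(\beta_s-\beta'_s)(i'_s)+(\alpha_s-\alpha'_s)(j_s)-(\alpha_s-\alpha'_s)(j'_s).\]
Since $j_s=g_s(i_s)$ and $j'_s=g_s(i'_s)$, this equals $h_s(i_s)-h_s(i'_s)$, which is $2$ if $i_s\neq i'_s$ and is $0$ otherwise. The contributions sum to $0$ modulo $\pi$, because $\psi_\pi$ has been fixed. There are at most $3p$ of them and $\pi>6p$, so they all vanish.

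Thus $i_s=i'_s$ for every $s$, and the projection of the kite to $S_1$ is trivial. The kite therefore lies in a single fiber, and the fibers have only trivial kites.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:74}]
Set $L:=\log n$. Let $b$ be the largest even integer with $b^{8b}\leq L^{1/4}$, so that $b=\Theta(\log L/\log\log L)$ and $q\leq L^{1/4}$. Let
\[p:=\left\lceil\sqrt{L/(b\log b)}\,\right\rceil.\]
Then $pq\leq L^{3/4}$. The order of $S_2$ is $Q^Dn_1$, where $n_1:=q^{3p}|A|^3$ satisfies $\log n_1=O(L^{3/4}\log L)$. Take $Q:=\fl{(n/(3n_1))^{1/D}}$. Then $\log Q=\Theta(L/D)$, and in particular $Q\geq D$. Since $(1+1/Q)^D<3$, the order of $S_2$ lies between $n/9$ and $n/3$.

By Lemma \ref{lem:group}(2) and (3), the passage from $S_1$ to $S_2$ adds $O(L^{3/8}\log L)$ to the loss. The loss of $S_2$ is therefore
\[O\left(p\log b+\frac{L}{bp}+L^{3/8}\log L\right)=O\left(\sqrt{\frac{L\log b}{b}}\right)=O\left(\sqrt{\frac{L}{\log L}}\,\log\log L\right).\]
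The theorem now follows from Lemmas \ref{lem:S2} and \ref{lem:config}.
\end{proof}

\section{The \texorpdfstring{$(8,5)$}{(8,5)} Problem}\label{sec:85}

In a walk, three triples pass through the same vertex $x$. This lets us design an extension in which a second difference along the walk equals an integer multiple of a linear form in $x'-x$, with the multiplier chosen according to the approximate positions of both $x$ and $x'$. We choose the multiplier so that the result is small and non-negative modulo $1$. Many such quantities can then be added without cancellation.

Throughout this section, $R$ is a large integer and
\[D:=R^4,\qquad\eta:=\frac1{100R},\qquad q:=100R^2.\]

\subsection{Diophantine Preliminaries}

\begin{df}
We call $\theta\in\R/\Z$ \emph{$\epsilon$-major} if $\|r\theta\|\leq\epsilon$ for some integer $r$ with $1\leq r\leq R$. The \emph{cell} of $\theta$ is $\fl{q\{\theta\}}\in[q]$.
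\end{df}

\begin{lemma}\label{lem:table}
There are integers $N(j,j')$, for $j,j'\in[q]$, with $|N(j,j')|\leq R$ and $N(j,j)=0$, such that the following holds. If $\theta_1,\theta_2$ have cells $j,j'$ and $\theta:=\theta_2-\theta_1$, then either
\begin{enumerate}
\item $N(j,j')=0$ and $\theta$ is $3\eta$-major, or
\item $\eta\leq\{N(j,j')\theta\}\leq2/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_0:=(j'-j)/q$. By Dirichlet's theorem there is an $r$ with $1\leq r\leq R$ and $\|r\theta_0\|\leq1/R$. If $\|r\theta_0\|\leq2\eta$, as happens when $j=j'$, set $N(j,j'):=0$. Otherwise set $N(j,j'):=\pm r$, choosing the sign so that $2\eta<\{N(j,j')\theta_0\}\leq1/R$. The conclusion follows because $\|r(\theta-\theta_0)\|\leq R/q=\eta$.
\end{proof}

Let $\mathcal H$ be the set of products $kr$ of integers with $1\leq k\leq10R$ and $1\leq r\leq R$. The next lemma passes from separate denominators to a common one.

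\begin{lemma}\label{lem:freq}
There are $\xi_1,\ldots,\xi_m\in\Z^D$, with $m=O(D\log D)$, such that the following holds. If $d\in(\R/\Z)^D$ and $\xi_s\cdot d$ is $3\eta$-major for every $s$, then $\|hd\|\leq D^{-4}$ for some $h\in\mathcal H$.
\end{lemma}

\begin{proof}
Let $H:=D^6$, and let $\xi$ be uniformly distributed in $[H]^D$. Choose a set $\Gamma\subseteq(\R/\Z)^D$ of size $D^{O(D)}$ such that for every $d$ there is a $d'\in\Gamma$ with $\|d-d'\|\leq\eta/(RDH)$. Call $d'\in\Gamma$ \emph{heavy} if $\xi\cdot d'$ is $4\eta$-major with probability greater than $1/2$. Take $m:=\fl{\log_2|\Gamma|}+1$ independent copies $\xi_s$ of $\xi$. By the union bound, they may be chosen so that every $d'\in\Gamma$ for which all $\xi_s\cdot d'$ are $4\eta$-major is heavy.

Let $d$ be as in the statement, and let $d'\in\Gamma$ approximate it as above. Then $\|r\xi_s\cdot(d-d')\|\leq\eta$ for $1\leq r\leq R$, so $d'$ is heavy. Hence there is an $r\leq R$ such that $\|r\xi\cdot d'\|\leq4\eta$ with probability greater than $1/(2R)$. Put $K:=10R$. The Fej\'er kernel
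\[F(\theta):=\sum_{|k|<K}\left(1-\frac{|k|}K\right)e^{2\pi ik\theta}=\frac{\sin^2(\pi K\theta)}{K\sin^2(\pi\theta)}\]
is non-negative, and is at least $4K/\pi^2$ when $\|\theta\|\leq1/(2K)$. Since $4\eta\leq1/(2K)$, we obtain $\E F(r\xi\cdot d')>20/\pi^2>2$. So there is a $k$ with $1\leq k<K$ and
\[\left|\E e^{2\pi ikr\xi\cdot d'}\right|\geq\frac1{20R}.\]
The left-hand side is a product of $D$ factors, the $t$th of which is at most $\min(1,1/(2H\|krd'_t\|))$. Therefore $\|krd'\|\leq10R/H$, and so $\|krd\|\leq11R/H\leq D^{-4}$.
\end{proof}

\subsection{The Construction}

Set $\Lambda:=((10R)!)^2$, so that every element of $\mathcal H$ divides $\Lambda$. Let $Q\geq2$ be an integer coprime to $\Lambda$. For $w\in\Z_Q^D$ and $h\in\mathcal H\cup\{\Lambda\}$, write
\[w^{(h)}:=(\{hw_t/Q\})_{t\leq D}\in[0,1)^D.\]

Start with the triples in $(\Z_Q^D)^3$ satisfying $x+y+z=0$. Keep those for which every coordinate of $x^{(h)}$, $y^{(h)}$ and $z^{(h)}$ is less than $1-D^{-4}$, for every $h\in\mathcal H\cup\{\Lambda\}$. Multiplication by $h$ permutes $\Z_Q$, so the proportion discarded is at most $3D(10R^2+1)D^{-4}<1/2$. Then, with $w$ equal to each of $x,y,z$ in turn, fix the functions
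\[\fl{\Lambda^2D^8|w^{(h)}|^2}\quad(h\in\mathcal H)\qquad\text{and}\qquad|w^{(\Lambda)}|^2.\]
Call the resulting system $S$. Each of the $O(R^2)$ functions of the first kind has $e^{O(R\log R)}$ values, and each function of the second kind has at most $DQ^2$ values. So $S$ has order $Q^D$ and loss $O(R^3\log R+\log Q)$.

In a walk of type $1$ in $S$ we have
\begin{equation}\label{eq:AP}
y_2-y_1=y_3-y_2=x'-x.
\end{equation}
We call $d:=(x'-x)/Q\in(\R/\Z)^D$ the \emph{step} of the walk.

\begin{lemma}\label{lem:step}
If a walk of type $1$ in $S$ has step $d$, and $\|hd\|\leq D^{-4}$ for some $h\in\mathcal H$, then the walk is trivial.
\end{lemma}

\begin{proof}
Let $u\in\R^D$ represent $hd$, with $|u|_\infty\leq D^{-4}$. By \eqref{eq:AP}, the vectors $y_2^{(h)}-y_1^{(h)}-u$ and $y_3^{(h)}-y_2^{(h)}-u$ have integer entries. These entries have absolute value less than $1$, so both vectors vanish. Hence
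\[2|u|^2=|y_1^{(h)}|^2-2|y_2^{(h)}|^2+|y_3^{(h)}|^2\leq2\Lambda^{-2}D^{-8}.\]
Since $h$ divides $\Lambda$, it follows that $\|\Lambda d\|\leq D^{-4}$. We may now repeat the argument with $\Lambda$ in place of $h$. This time the three norms are equal, so $\Lambda d=0$. As $\Lambda$ is invertible modulo $Q$, we conclude that $x=x'$.
\end{proof}

We next build an extension which forces the hypothesis of Lemma \ref{lem:step}. Take $\xi_1,\ldots,\xi_m$ from Lemma \ref{lem:freq}. Apply Lemma \ref{lem:group} with $P=2q$, obtaining primes $P_s$, the group $A=\prod_s\Z_{P_s}^q$ and a system $B$. For $x,y\in\Z_Q^D$, let $j_s(x)$ be the cell of $\xi_s\cdot x/Q$, and let $a_s(y):=\fl{P_s\{\xi_s\cdot y/Q\}}$. For $e=(x,y,z)\in S$, define $v(e)\in A$ by
\[v(e)_s:=a_s(y)\,\delta_{j_s(x)},\]
and set
\[F_e:=\{(\alpha,\beta,\gamma+v(e)):(\alpha,\beta,\gamma)\in B\}.\]
This system has only trivial walks, and the entries of each of its triples sum to $v(e)$. We extend $S$, taking as the fiber over $e$ the product of $F_e$ with its two cyclic analogues.

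For a triple of the extension which lies over $(x,y,z)$ and has entry $(\alpha,\beta,\gamma)$ in the first factor, set
\[\psi_s:=-\frac1{P_s}\sum_{j\in[q]}N(j_s(x),j)\,\beta_s(j)\in\R/\Z.\]
Partition $\{1,\ldots,m\}$ into $O(R^3\log R)$ sets $I$ of size at most $R/6$, and partition $\R/\Z$ into $800R$ arcs of length $\eta/8$. For each $I$, fix the arc containing $\sum_{s\in I}\psi_s$. Do the same for the two cyclic analogues, and call the resulting system $S'$.

\begin{lemma}\label{lem:walks}
Every walk in $S'$ is trivial.
\end{lemma}

\begin{proof}
By symmetry, we may consider a walk of type $1$. Let $e_i=(x,y_i,z_{i-1})$ and $f_i=(x',y_i,z_i)$ be its projection to $S$, with step $d$. Denote its entries in the first factor of the fibers by $(\alpha,\beta^i,\gamma^{i-1})$ and $(\alpha',\beta^i,\gamma^i)$. Comparing the two triples that contain $\gamma^i$, we get
\[\beta^i-\beta^{i+1}=v(f_i)-v(e_{i+1})-(\alpha'-\alpha)\qquad(i=1,2).\]
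Subtracting the second of these equations from the first eliminates $\alpha'-\alpha$. For a given $s$, write $j:=j_s(x)$ and $j':=j_s(x')$. Then
\[(\beta^1-2\beta^2+\beta^3)_s=\bigl(a_s(y_1)-a_s(y_2)\bigr)\delta_{j'}+\bigl(a_s(y_3)-a_s(y_2)\bigr)\delta_j.\]
Let $\Delta_s$ be the second difference of $\psi_s$ along the three triples of the walk lying over $e_1,e_2,e_3$. These triples share $x$, and $N(j,j)=0$, so
\[\Delta_s=N(j,j')\,\frac{a_s(y_2)-a_s(y_1)}{P_s}\qquad\text{in }\R/\Z.\]
By \eqref{eq:AP}, the fraction on the right is within $1/P_s$ of $\xi_s\cdot d$ modulo $1$. Moreover $R/P_s<\eta/2$. By Lemma \ref{lem:table}, there are now two possibilities for each $s$: either $\Delta_s=0$ and $\xi_s\cdot d$ is $3\eta$-major, or $\eta/2\leq\{\Delta_s\}\leq3/R$.

Suppose that the second possibility occurs for some $s$, and let $I$ be the part containing $s$. Since $|I|\leq R/6$, the sum of the second differences over $I$ lies in $[\eta/2,1/2]$ modulo $1$. But this sum is the second difference of three points in one arc of length $\eta/8$, so it is within $\eta/4$ of $0$. This is a contradiction.

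Thus every $\xi_s\cdot d$ is $3\eta$-major. By Lemmas \ref{lem:freq} and \ref{lem:step}, the projection of the walk to $S$ is trivial. The walk therefore lies in a single fiber, and so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:85}]
Let $R:=\lceil(\log n)^{1/7}\rceil$. Then $mq=O(R^6\log R)$. By Lemma \ref{lem:group}, $\log|A|=O(R^6(\log R)^2)$, and $B$ has loss $O(R^3(\log R)^{3/2})$. The order of $S'$ is $Q^D|A|^3$. Let $Q$ be the largest integer congruent to $1$ modulo $\Lambda$ for which this order is at most $n/3$. Then $\log Q=\Theta(R^3)$, whereas $\log\Lambda=O(R\log R)$. Hence $(1+\Lambda/Q)^D\leq2$, and the order of $S'$ is at least $n/6$.

The system $S$ has loss $O(R^3\log R)$. The fibers add $O(R^3(\log R)^{3/2})$, and fixing the arcs adds $O(R^3(\log R)^2)$. So $S'$ has loss
\[O\bigl(R^3(\log R)^2\bigr)=O\bigl((\log n)^{3/7}(\log\log n)^2\bigr).\]
The theorem follows from Lemmas \ref{lem:walks} and \ref{lem:config}.
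\end{proof}

\end{document}
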